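\documentclass[amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage{braket}
\usepackage{hyperref}

\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}

\begin{document}

\title{Atoms near a blunt conducting wedge: conformal decay rates and fast entanglement around a corner}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Decay rates near a conducting wedge are known exactly for an infinitely sharp edge, at which they diverge. This work allows the edge to have any convex or smooth profile. For a profile of subwavelength size $a$, we prove that all single-atom and cooperative rates are conformal images of those of the sharp wedge, with an error $O(ka)$ on the scale of the local rates, uniformly in the atomic positions. For a profile of any size, we prove that the dipole--dipole coupling falls off along the edge as $z^{-\pi/\Omega}$, where $\Omega>\pi$ is the external angle, and we find its exact amplitude. As a consequence, two chains of $N$ atoms hidden from each other by the corner reach a Bell state, with fidelity arbitrarily close to one, in a time of order $N^{\pi/\Omega-1}$. This exponent is optimal for a single excitation. The same chains in free space need a time of order at least $1/\ln N$.
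\end{abstract}
\maketitle

\section{Introduction}

How quickly an excited atom radiates depends on its surroundings, which determine the modes available to the photon \cite{Purcell}. A second atom adds interference between emission paths, so that a shared excitation has a \textit{cooperative} decay rate (CDR) \cite{Dicke}. Both effects are governed by the electromagnetic Green's tensor, and both are pronounced near metallic corners.

The simplest body with a corner is the perfectly conducting wedge, whose Green's tensor is classical \cite{Bowman,Tai,Buyukdura}. Single-atom rates in this geometry were calculated in Refs.~\cite{Rosa,Mohammadi}. Kilianski and Bennett \cite{KB} wrote the imaginary part of the tensor as double series, mapped the decay rate and the CDR by truncating them, and drew attention to atoms that cannot see each other. In that work the edge is infinitely sharp, and the entangled state is assumed as an initial condition. This leaves two questions. How much of the picture survives when the edge is blunt, as any fabricated edge is? And can the corner produce strong entanglement between the atoms that it separates?

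Several ingredients of the answers are known. Conformal maps have long been used for static fields near edges \cite{VanBladel}, and more recently in transformation optics \cite{Leonhardt}, including the quasistatic plasmonics of blunt tips \cite{Luo}. Scalar problems with a rounded corner have been treated by matched expansions \cite{Dauge}. Smith and Markowskei found that rounding a right angle changes a two-dimensional far field in proportion to the $4/3$ power of the radius \cite{Smith}, and Emig computed the Casimir--Polder potential of a smoothed wedge numerically \cite{Emig}. In antenna theory, a \emph{sharp} edge is known to guide an ``edge wave'' that decays more slowly than a spherical wave \cite{Pearson,Buyukdura}. Our analysis of that wave uses the principle that power-law tails come from the bottom of a continuous spectrum \cite{JensenKato}; related low-energy expansions appear in Refs.~\cite{GS,SW}. Finally, atomic arrays support guided excitations \cite{Asenjo}, and the exchange of subradiant excitations can entangle two arrays in free space \cite{Guimond,Rusconi}.

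In this paper we prove three results which, to our knowledge, are new. The first extends the decay landscape of Ref.~\cite{KB} to arbitrary convex or smooth edge profiles of subwavelength size. It includes retardation, and a single error bound covers all positions from the metal surface to infinity. The second shows that the edge wave does not need an edge: for a profile of any size its exponent is fixed by the angle between the distant faces, and the profile enters its amplitude only through one electrostatic field. The third shows that this wave entangles two hidden atomic chains at a rate that grows as a power of the atom number, which is impossible for the same chains in free space.

Section~\ref{sec2} recalls the mode expansion of the Green's tensor, and Section~\ref{sec3} specifies the geometry. The two results on the Green's tensor are derived in Section~\ref{sec4} and applied to decay and entanglement in Section~\ref{sec5}. The supporting estimates are proved in the appendices.

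\section{Fields as a sum over transverse modes}
\label{sec2}

Consider a perfect conductor that is invariant along $z$, and write $\rr=(\x,z)$. At wavenumber $k=\omega/c$, the Green's tensor is the outgoing solution of
\begin{equation}
\nabla\times\nabla\times\G-k^{2}\G=\mathbb{I}\,\delta(\rr-\rr')
\end{equation}
with vanishing tangential components on the metal and finite energy near its edges. Take identical two-level atoms with free-space rate $\Gamma_0$, positions $\rr_i$ and real unit dipole directions $\mathbf{n}_i$. Their decay is described by the positive semidefinite matrix
\begin{equation}
\label{rates}
\Gamma_{ij}=\frac{6\pi\Gamma_0}{k}\,\mathbf{n}_i\cdot\mathrm{Im}\,\G(\rr_i,\rr_j)\cdot\mathbf{n}_j .
\end{equation}
The CDR of a donor and an acceptor is $\Gamma^{\mathrm C}_\pm=(\Gamma_{\A\A}+\Gamma_{\D\D})/2\pm\Gamma_{\A\D}$ \cite{KB}. We use the standard Born--Markov description \cite{Dung,Asenjo}, in which the amplitudes of a single excitation obey $\ii\dot{\mathbf c}=H\mathbf c$ with
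\begin{equation}
\label{H}
H_{ij}=-\frac{3\pi\Gamma_0}{k}\,\mathbf{n}_i\cdot\G(\rr_i,\rr_j)\cdot\mathbf{n}_j\qquad(i\neq j).
\end{equation}
The entry $H_{ii}$ is a finite level shift minus $\ii\Gamma_{ii}/2$. The evolution does not increase $\|\mathbf c\|$, and the lost probability is transferred to the ground state.

Let $\psi_\alpha(\x;\kappa)$ solve $(\nabla^2+\kappa^2)\psi_\alpha=0$ in the vacuum cross-section, with the Dirichlet condition for transverse magnetic (TM) modes and the Neumann condition for transverse electric (TE) modes. Each family is normalised by $\sum_\alpha\int_0^\infty\kappa\,\dd\kappa\,\psi_\alpha(\x)\psi^*_\alpha(\x')=\delta(\x-\x')$. Put $h=\sqrt{k^2-\kappa^2}$, with $\mathrm{Re}\,h,\mathrm{Im}\,h\ge0$, and
\begin{equation}
\label{evec}
\mathbf e_\alpha=
\begin{cases}
\dfrac{h}{k\kappa}\nabla\psi_\alpha-\dfrac{\ii\kappa}{k}\psi_\alpha\hat z & (\text{TM}),\\[2mm]
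\kappa^{-1}\hat z\times\nabla\psi_\alpha & (\text{TE}).
\end{cases}
\end{equation}
For $0<\kappa<k$ define $\K(\kappa)=\sum_\alpha\mathbf e_\alpha(\x)\otimes\mathbf e^*_\alpha(\x')$. At other $\kappa$ we use the analytic continuation, in which $h$ and $\kappa$ are not conjugated and $\psi^*_\alpha$ means $[\psi_\alpha(\x';\kappa^*)]^*$. The waveguide expansion \cite{Tai,Felsen} reads, for $z>z'$,
\begin{equation}
\label{Gmodes}
\G(\rr,\rr')=\frac{\ii}{2}\int_0^\infty\frac{\kappa\,\dd\kappa}{h}\,e^{\ii h(z-z')}\,\K(\kappa).
\end{equation}
The range $\kappa>k$ makes a real contribution, so
\begin{equation}
\label{ImG}
\mathrm{Im}\,\G(\rr,\rr')=\frac12\,\mathrm{Re}\int_0^k\dd h\,e^{\ii h(z-z')}\,\K(\kappa).
\end{equation}
Since $\mathrm{Im}\,\G$ solves the source-free equation and is analytic in position, Eq.~\eqref{ImG} holds for all $z-z'$. Appendix~\ref{apA} constructs the modes for our geometry and verifies their completeness.

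\section{The setup}
\label{sec3}

We identify $\x$ with $w=\rho e^{\ii\phi}$. The vacuum cross-section $\mathcal D$ is simply connected and, for $\rho>a$, coincides with the sector $0<\phi<\Omega$, where $\pi<\Omega\le2\pi$. For $\Omega=2\pi$ the two faces of the sheet are counted separately. We call the boundary within $\rho\le a$ the \textit{profile}, and set
\begin{equation}
\nu=\frac{\pi}{\Omega}\in[\tfrac12,1),\quad \sigma=\frac1\nu-1\in(0,1],\quad b=a^\nu .
\end{equation}
To reserve the letter $\Gamma$ for rates, we write $x!$ for the gamma function at $x+1$.

Let $\zeta=F(w)$ map $\mathcal D$ conformally onto the upper half-plane, sending infinity to infinity. By Schwarz reflection, $F$ is a univalent function of $s=w^\nu$ in $|s|>b$. We normalise it so that
\begin{equation}
F=s+\sum_{n\ge1}c_ns^{-n},\qquad c_n\in\mathbb R .
\end{equation}
The area theorem \cite{Pommerenke} gives $|c_n|\le b^{n+1}$, and its standard corollary on omitted values gives $|F|\le2\ell^\nu$ for $\rho\le\ell$, whenever $\ell\ge a$. In particular, with an absolute constant $C$,
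\begin{equation}
\label{area}
|s-\zeta|\le\frac{Cb^2}{|\zeta|},\quad
\Big|\frac{\dd s}{\dd\zeta}-1\Big|\le\frac{Cb^2}{|\zeta|^2}\quad(|\zeta|\ge4b).
\end{equation}

The profile will enter our formulae through
\begin{equation}
u=\mathrm{Im}\,F,\qquad \Phi=F^{1/\nu}.
\end{equation}
Here $u$ is the electrostatic potential that vanishes on the metal and approaches $\rho^\nu\sin\nu\phi$ far away. Its gradient has modulus $|F'|$ and so never vanishes in $\mathcal D$. The function $\Phi$ maps $\mathcal D$ onto the exterior of the sharp wedge.

Let $q(\zeta)=|\dd w/\dd\zeta|^2$; for the sharp wedge it equals $q_0=\nu^{-2}|\zeta|^{2\sigma}$. Our only assumption on the profile is that, for some number $B$,
\begin{equation}
\label{assume}
q(\zeta)\le Bb^{2\sigma}\qquad(|\zeta|\le4b).
\end{equation}
This holds for every $C^2$ boundary, convex or not, by the Kellogg--Warschawski theorem \cite{Pommerenke}. It also holds for every convex conductor, with or without corners. In that case the Schwarz--Christoffel representation \cite{Pommerenke} is $\dd w/\dd\zeta=\nu^{-1}\exp\int\ln(\zeta-t)\,\dd\mu(t)$, where $\mu$ is a positive measure of mass $\sigma$ on $[-2b,2b]$. Thus $q\le\nu^{-2}(|\zeta|+2b)^{2\sigma}$, and $B=144$ serves for all convex profiles at once. Equations~\eqref{area} and \eqref{assume} together imply
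\begin{equation}
\label{qdiff}
|q-q_0|\le Cb^2(|\zeta|+b)^{2\sigma-2}\quad\text{for all }\zeta .
\end{equation}
Unless stated otherwise, constants depend only on $\nu$ and $B$.

The modes of the sharp wedge are
\begin{equation}
\label{sharp}
\psi^0_\alpha=\sqrt{\frac{2-\delta_{m0}}{\Omega}}\,J_{m\nu}(\kappa\rho)
\begin{cases}\sin m\nu\phi,&\text{TM},\ m\ge1,\\ \cos m\nu\phi,&\text{TE},\ m\ge0.\end{cases}
\end{equation}
Inserting them into Eq.~\eqref{ImG} gives the known tensor $\mathrm{Im}\,\G^0$ studied in Ref.~\cite{KB}. For a general profile, $\psi_\alpha$ is the solution for which $\psi_\alpha-\psi^0_\alpha$ is outgoing in $\rho>a$.

\section{Results}
\label{sec4}

\subsection{Green's tensor for a subwavelength profile}

The Helmholtz equation is not conformally invariant, so $\psi^0_\alpha\circ\Phi$ is not an exact mode. It does, however, satisfy the exact boundary condition, and Eq.~\eqref{qdiff} limits the error in the equation. To measure the outcome, define
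\begin{equation}
\eta(\epsilon)=
\begin{cases}
\epsilon^{2\nu},&\nu<2/3,\\
\epsilon^{4/3}\ln(1/\epsilon),&\nu=2/3,\\
\epsilon^{2-\nu},&\nu>2/3,
\end{cases}
\end{equation}
which is $O(\epsilon)$ at every angle, and the local field scale $S_\kappa(\x)=1+\kappa^{\nu-1}|\nabla u(\x)|$. For a family of modes, let $\|\psi\|_\x^2=\sum_\alpha(|\psi_\alpha(\x)|^2+\kappa^{-2}|\nabla\psi_\alpha(\x)|^2)$. Appendix~\ref{apB} proves that there is an $\epsilon_0>0$ such that
\begin{equation}
\label{global}
\begin{aligned}
\|\psi^0\circ\Phi\|_\x&\le CS_\kappa(\x),\\
\|\psi-\psi^0\circ\Phi\|_\x&\le C\eta(\kappa a)S_\kappa(\x)
\end{aligned}
\end{equation}
for $0<\kappa a\le\epsilon_0$ and every $\x\in\mathcal D$.

Write $\tilde\rr=(\Phi(\x),z)$, and let $\mathbb P(\x)$ be the Jacobian matrix of $\rr\mapsto\tilde\rr$. It scales transverse vectors by $|\Phi'|$, rotates them by $\arg\Phi'$ and fixes $\hat z$. It therefore commutes with $\hat z\times$. Hence, for \emph{both} polarisations, substituting $\psi^0_\alpha\circ\Phi$ into Eq.~\eqref{evec} gives $\mathbb P^{\mathrm T}\mathbf e^0_\alpha(\Phi(\x))$.

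By Eq.~\eqref{global} and the Cauchy--Schwarz inequality, this substitution changes $\K$ by at most $C\eta(\kappa a)S_\kappa(\x)S_\kappa(\x')$. We may take $\epsilon_0$ small enough that $\eta$ is increasing. Moreover, $S_\kappa\le(k/\kappa)^{1-\nu}S_k$ for $\kappa\le k$, and
\begin{equation}
\int_0^k\dd h\,\Big(\frac k\kappa\Big)^{2-2\nu}=k\int_0^1\frac{\dd t}{(1-t^2)^{1-\nu}}<\infty .
\end{equation}
Integrating in Eq.~\eqref{ImG} yields our first main result.

\textit{If $ka\le\epsilon_0$, then for all points $\rr,\rr'$ outside the metal, coincident or not,}
\begin{multline}
\label{main1}
\big\|\mathrm{Im}\,\G(\rr,\rr')-\mathbb P^{\mathrm T}(\x)\,\mathrm{Im}\,\G^0(\tilde\rr,\tilde\rr')\,\mathbb P(\x')\big\|\\
\le Ck\,\eta(ka)\,S_k(\x)S_k(\x').
\end{multline}
\textit{For convex conductors, $C$ and $\epsilon_0$ depend only on the angle.}

Any rate near a blunt wedge is thus obtained by moving each atom to $\tilde\rr_i$, replacing $\mathbf n_i$ by $\mathbb P\mathbf n_i$, and evaluating the sharp-wedge formula. The factor $S_k^2$ is of order one away from the corner. Where it is large, it is comparable to the enhancement of a suitably oriented dipole [see Eq.~\eqref{Gammaij}], so the error is small on the scale of the local rates.

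Close to the corner the modes simplify further. Let $\ell\ge a$, $\rho\le\ell$ and $\delta=(|\kappa|\ell)^\nu$. Appendix~\ref{apB} also proves that, for $|\kappa|\ell\le\epsilon_0$ and $\kappa$ in a fixed sector $|\arg\kappa|\le\vartheta_0$,
\begin{equation}
\label{near}
\begin{gathered}
\left.\begin{array}{r}\nabla\psi_{\mathrm{TM},1}\\ \hat z\times\nabla\psi_{\mathrm{TE},1}\end{array}\right\}
=\sqrt{A_\nu}\,\kappa^\nu\big[\nabla u+O(\delta^2)|\nabla u|\big],\\
\sum_{\alpha:\,m\ne1}|\nabla\psi_\alpha|^2\le C\delta^2|\kappa|^{2\nu}|\nabla u|^2,\\
\sum_{\mathrm{TM}}|\psi_\alpha|^2\le C\delta^2,
\end{gathered}
\end{equation}
where $A_\nu=2\nu/[\pi4^\nu(\nu!)^2]$. The two leading modes have the same transverse field. Writing $\nabla u'$ for $\nabla u(\x')$, we find for $\rho,\rho'\le\ell$ and $|\kappa|\le2k$ that the transverse block of $\K$ is
\begin{multline}
\label{Knear}
\K_{\perp\perp}=A_\nu\kappa^{2\nu-2}\Big[\Big(1+\frac{h^2}{k^2}\Big)\nabla u\otimes\nabla u'\\
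+O(\delta^2)|\nabla u||\nabla u'|\Big].
\end{multline}

\subsection{Green's tensor far along the edge}

We now drop the restriction on $ka$. Fix the profile, $k$ and any two points $\x,\x'\in\mathcal D$; constants in this subsection may depend on all of these. Set $z'=0$ and let $z\to+\infty$.

However large $a$, $\rho$ and $\rho'$ are, Eqs.~\eqref{near} and \eqref{Knear} apply once $|\kappa|$ is small. The entries of $\K$ carrying a $z$ index are then $O(|\kappa|^{2\nu})$. Since $2\nu>4\nu-2$, the full tensor satisfies
\begin{equation}
\label{Kfixed}
\K(\kappa)=2A_\nu\kappa^{2\nu-2}\,\nabla u\otimes\nabla u'+O(|\kappa|^{4\nu-2}).
\end{equation}
By Appendix~\ref{apA}, $\K$ is also analytic near every positive $\kappa$. Compactness gives a $\vartheta\in(0,\pi/4)$ such that $\K$ is analytic, and Eq.~\eqref{Kfixed} holds, for $0<|\kappa|\le2k$ and $|\arg\kappa|\le\vartheta$.

In Eq.~\eqref{Gmodes} we deform the interval $[0,2k]$ into the ray $\kappa=te^{-\ii\vartheta}$, $0\le t\le2k$, followed by an arc back to $2k$. This is allowed because $h$ is analytic below the real axis and the singularities at $0$ and $k$ are integrable. On the arc and on $[2k,\infty)$, $\mathrm{Im}\,h$ exceeds a positive multiple of $|\kappa|$. In view of Eq.~\eqref{growth}, these pieces are exponentially small in $z$.

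On the ray, $\mathrm{Im}\,h=t^2\sin2\vartheta/(2\,\mathrm{Re}\,h)\ge c_0t^2$ for some $c_0>0$, and $h=k-\kappa^2/2k+O(t^4)$. We use this quadratic approximation in the exponent, replace $1/h$ by $1/k$, and keep the leading term of Eq.~\eqref{Kfixed}. The total error is at most
\begin{equation}
C\int_0^{2k}\!\dd t\;t^{2\nu-1}\big(t^{2\nu}+t^2+zt^4\big)e^{-c_0zt^2}=O(z^{-2\nu}).
\end{equation}
The ray can be extended to infinity at exponentially small cost, and along it
\begin{equation}
\int\dd\kappa\,\kappa^{2\nu-1}e^{-\ii\kappa^2z/2k}=\frac{(\nu-1)!}{2}\,e^{-\ii\pi\nu/2}\Big(\frac{2k}{z}\Big)^\nu .
\end{equation}
Negative $z$ follows from reciprocity. This gives our second main result.

\textit{For a profile of any size and any fixed $\x,\x'\in\mathcal D$, as $Z=|z-z'|\to\infty$,}
\begin{multline}
\label{main2}
\G(\rr,\rr')=\frac{\ii\,e^{\ii kZ-\ii\pi\nu/2}}{\pi k\,\nu!}\Big(\frac{k}{2Z}\Big)^{\nu}\nabla u(\x)\otimes\nabla u(\x')\\
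+O(Z^{-2\nu}).
\end{multline}

For $u=\rho^\nu\sin\nu\phi$ this is the sharp-edge wave of Refs.~\cite{Pearson,Buyukdura}. Equation~\eqref{main2} shows that the wave persists on a perfectly smooth surface, even when the rounding extends over many wavelengths. Its amplitude factorises and vanishes nowhere, so at this order the conductor casts no shadow.

\section{Examples and possible applications}
\label{sec5}

\subsection{Decay rate}

Each atom is characterised by the dimensionless number
\begin{equation}
\beta_i=k^{\nu-1}\,\mathbf n_i\cdot\nabla u(\x_i).
\end{equation}
Suppose that the dipoles are transverse and lie within $\rho\le\ell$, where $a\le\ell\le\epsilon_0/k$. Inserting Eq.~\eqref{Knear} into Eq.~\eqref{ImG} produces the integral $\int_0^1(1+t^2)(1-t^2)^{\nu-1}\cos(kZt)\,\dd t$. We write $1+t^2=2-(1-t^2)$ and use Poisson's integral for Bessel functions and the duplication formula \cite{DLMF}. Uniformly in $Z=|z_i-z_j|$, this gives
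\begin{multline}
\label{Gammaij}
\frac{\Gamma_{ij}}{\Gamma_0}=C_\nu\,\beta_i\beta_j\,\mathcal I_\nu(kZ)\\
+O\big((k\ell)^{2\nu}\big)\,k^{2\nu-2}|\nabla u(\x_i)||\nabla u(\x_j)|,
\end{multline}
where
\begin{align}
C_\nu&=\frac{6(\nu+1)}{(2\nu+1)!},\\
\mathcal I_\nu(y)&=\frac{2(\nu+\frac12)!}{\nu+1}\Big(\frac2y\Big)^{\nu-\frac12}\Big[J_{\nu-\frac12}(y)-\frac\nu yJ_{\nu+\frac12}(y)\Big],\nonumber
\end{align}
and $\mathcal I_\nu(0)=1$. A dipole along $\nabla u$ therefore has $\Gamma/\Gamma_0\simeq C_\nu k^{2\nu-2}|\nabla u|^2$.

At a sharp right-angled corner, $\nu=2/3$ and this becomes $1.60\,(k\rho)^{-2/3}$. At one hundredth of a wavelength it equals $10.1$, in agreement with the tenfold enhancement reported in Ref.~\cite{KB}.

Now remove the corner with a symmetric flat bevel of width $\Delta$. Then $\dd w/\dd\zeta=\frac32(\zeta^2-t_0^2)^{1/4}$, with $\Delta=\frac32t_0^{3/2}\int_{-1}^1(1-y^2)^{1/4}\dd y\approx2.622\,t_0^{3/2}$. At the centre of the bevel, $|\nabla u|^2=4/(9t_0)$. A normal dipole approaching that point has the finite rate
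\begin{equation}
\Gamma/\Gamma_0\approx3.04\,(k\Delta)^{-2/3},
\end{equation}
with relative corrections of order $(k\Delta)^{4/3}$.

\subsection{Cooperative decay rate}

For atoms in one cross-section, the leading term of Eq.~\eqref{Gammaij} has rank one, and
\begin{equation}
\Gamma^{\mathrm C}_\pm\simeq\tfrac12C_\nu\Gamma_0(\beta_\A\pm\beta_\D)^2 .
\end{equation}
Two atoms near the corner with $\beta_\A=\beta_\D$ thus form an ideal Dicke pair at leading order, even with metal between them.

With more atoms, proximity to the corner becomes unnecessary. Take a profile of any size and two distinct points $\x_\D,\x_\A\in\mathcal D$, for instance one beside each face, many wavelengths from the edge. At each point place a chain of $N$ atoms at $z_j=jd$, with a common dipole direction within each chain. We assume that $\theta=kd$ is not a multiple of $\pi$. From here on, constants may depend on this geometry but not on $N$.

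Equations~\eqref{H} and \eqref{main2} give
\begin{equation}
\label{Hchain}
H=-\ii e^{-\ii\pi\nu/2}\,\Gamma_{\mathrm e}\,(\bm\beta\bm\beta^{\mathrm T})\otimes T+R,
\end{equation}
where $\bm\beta=(\beta_\D,\beta_\A)^{\mathrm T}$, $T_{jj}=0$ and
\begin{equation}
\Gamma_{\mathrm e}=\frac{3\Gamma_0}{\nu!\,(2\theta)^\nu},\qquad T_{jl}=\frac{e^{\ii\theta|j-l|}}{|j-l|^\nu}.
\end{equation}
The remainder $R$ contains the level shifts, the individual decay and all near fields. Its entries are $O((1+|j-l|)^{-2\nu})$. Bounding its row and column sums gives
\begin{equation}
\label{Rnorm}
\|R\|\le C\Gamma_0L_N,\qquad L_N=\begin{cases}1,&\nu>1/2,\\ \ln N,&\nu=1/2.\end{cases}
\end{equation}

Consider the symmetric and antisymmetric superpositions of the spin waves $e^{\ii\theta j}/\sqrt N$ on the two chains. Their initial decay rates are expectation values of $-2\,\mathrm{Im}\,H$, to which the first term of Eq.~\eqref{Hchain} contributes
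\begin{equation}
2\Gamma_{\mathrm e}(\beta_\A\pm\beta_\D)^2\sum_{n=1}^{N}\Big(1-\frac nN\Big)\frac{\cos(\theta n-\frac{\pi\nu}{2})\cos\theta n}{n^\nu}.
\end{equation}
The product of cosines is $\frac12\cos\frac{\pi\nu}2+\frac12\cos(2\theta n-\frac{\pi\nu}2)$. The oscillating part has a bounded sum by Dirichlet's test, and the other part is a Riemann sum. Hence
\begin{equation}
\label{CDRchain}
\Gamma^{\mathrm C}_\pm=\frac{\Gamma_{\mathrm e}\cos\frac{\pi\nu}2}{(1-\nu)(2-\nu)}(\beta_\A\pm\beta_\D)^2N^{1-\nu}+O(\Gamma_0L_N).
\end{equation}
For $\beta_\A=\beta_\D\ne0$, the ratio $\Gamma^{\mathrm C}_-/\Gamma^{\mathrm C}_+$ tends to zero, however deep in each other's shadow the chains lie.

\subsection{Entanglement around the corner}

The same wave can create entanglement from a product state. Since $\nabla u\ne0$, the dipoles can always be oriented so that $|\beta_\A|=|\beta_\D|=\beta>0$. We leave chain A in its ground state $\ket g$ and give chain D one excitation $\ket{W}$ with amplitudes
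\begin{equation}
\label{W}
W_j=\sqrt{\frac2{N+1}}\;e^{\ii(\theta+p)j}\sin\frac{\pi j}{N+1},\qquad p=\frac QN .
\end{equation}
The small offset $p>0$ moves the excitation just beyond the light line, where the edge wave acts without loss at leading order. Indeed, Appendix~\ref{apC} shows that $W$ is an approximate eigenvector of $T$ with eigenvalue $(-\nu)!\,(\ii p)^{\nu-1}$. Its phase cancels that in Eq.~\eqref{Hchain}, leaving the Hermitian matrix $-\mathcal J\bm\beta\bm\beta^{\mathrm T}$ with
\begin{equation}
\label{J}
\mathcal J=(-\nu)!\;\Gamma_{\mathrm e}\,(N/Q)^{1-\nu}.
\end{equation}
Controlling the corrections, as is done in that appendix, gives our third main result.

\textit{There are constants $C,p_0>0$ such that, for $1\le Q\le p_0N$, the state at time $t_*=\pi/(4\beta^2\mathcal J)$ has fidelity}
\begin{equation}
\label{main3}
\mathcal F\ge1-C\big[Q^{-\nu}+L_N(Q/N)^{1-\nu}\big]
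\end{equation}
\textit{with the Bell state $(\ket{W}_\D\ket g_\A\pm\ii\ket g_\D\ket W_\A)/\sqrt2$, the sign being that of $\beta_\A\beta_\D$.}

Spontaneous emission is included, and no measurement or post-selection is used. Choosing $Q$ large and fixed, any prescribed fidelity below one is reached for large $N$ in a time of order $N^{\nu-1}/\Gamma_0$. Choosing $Q=N^{1-\nu}$ instead gives $1-\mathcal F=O(L_NN^{-\nu(1-\nu)})$.

No other single excitation of chain D improves the exponent of the time. In block form, $\ii\dot{\mathbf c}_\A=H_{\A\A}\mathbf c_\A+H_{\A\D}\mathbf c_\D$. The block $H_{\A\A}$ generates a contraction, $\|\mathbf c_\D\|\le1$ and $\mathbf c_\A(0)=0$, so
\begin{equation}
\|\mathbf c_\A(t)\|\le t\,\|H_{\A\D}\|\le C\,\Gamma_0t\,N^{1-\nu}.
\end{equation}
The fidelity with any state that shares one excitation equally between the chains is at most $(1+\|\mathbf c_\A\|)^2/2$. Any fixed fidelity above $1/2$ therefore takes a time of order at least $N^{\nu-1}/\Gamma_0$.

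In free space, the entries of $H_{\A\D}$ are $O((1+|j-l|)^{-1})$, and the same argument requires a time of order at least $1/(\Gamma_0\ln N)$. For long chains, placing the wedge between them makes entanglement \emph{faster}, by a factor of order at least $N^{1-\nu}/\ln N$.

\subsection{Variable wedge angle}

The angle alone sets all the leading exponents. A right-angled corner has $C_\nu\approx3.60$, a coupling proportional to $Z^{-2/3}$ and an entangling time proportional to $N^{-1/3}$. For a thin sheet these become $9/2$, $Z^{-1/2}$ and $N^{-1/2}$.

The opposite limit provides a check on the constants. At $\nu=1$, $u$ is the height above a plane mirror, $C_\nu=2$, and the leading term of Eq.~\eqref{main2} is $e^{\ii kZ}/(2\pi Z)$ for dipoles normal to the mirror. Both values agree with the method of images.

\section{Summary and Conclusions}

We have extended the theory of atoms near a conducting wedge from the sharp edge to arbitrary convex or smooth profiles. For subwavelength profiles, Eq.~\eqref{main1} reduces every decay rate to the sharp case with a uniform error bound. For all profiles, Eq.~\eqref{main2} gives the leading coherent and dissipative coupling along the edge. That coupling brings two hidden chains close to a Bell state in a time with the optimal exponent, Eq.~\eqref{main3}.

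The results assume a perfect conductor that is invariant along its edge, and do not cover absorption or plasmons. The statements about chains hold within the Markov model, whose physical validity requires $Nd/c\ll t_*$. The constants in Eqs.~\eqref{main2} and \eqref{main3} depend on the profile and the atomic positions, and we have not evaluated them. Finding the chain length at which the advantage over free space begins, and the length at which losses in a real metal end it, are natural next steps.

\appendix

\section{Construction of the modes}
\label{apA}

In the variable $\zeta$, the mode equation is
\begin{equation}
\label{zetaeq}
\nabla_\zeta^2\psi+\kappa^2q\,\psi=0 .
\end{equation}
We extend $q$ evenly to the whole plane. TM and TE modes are then the solutions in $H^1_{\mathrm{loc}}$ that are odd and even, respectively, under $\zeta\to\zeta^*$.

Let $U$ be the interior of a curve $|s|=r_0>b$. Outside $U$, an outgoing solution is a series in $H_{|n|\nu}(\kappa|s|^{1/\nu})e^{\ii n\arg s}$, $n\in\mathbb Z$, where $H_\mu$ is the Hankel function of the first kind. Let $\Lambda$ map its values on $\partial U$ to its derivative with respect to $|s|$. The functions $H_\mu$ have no positive zeros. By their large-order asymptotics \cite{DLMF}, $yH_\mu'(y)/H_\mu(y)+\mu=yH_{\mu-1}(y)/H_\mu(y)$ is bounded uniformly in $\mu\ge0$ for complex $y$ near any positive number. Thus $\Lambda$ multiplies the $n$th Fourier coefficient by $-|n|/r_0$ plus a bounded term analytic in $\kappa$. The form
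\begin{equation}
\label{form}
\mathcal A(\psi,\chi)=\int_U(\nabla\psi\cdot\nabla\chi^*-\kappa^2q\,\psi\chi^*)-\oint_{\partial U}(\Lambda\psi)\chi^*|\dd s|
\end{equation}
on $H^1(U)$ is therefore coercive up to a compact term, and so is Fredholm of index zero.

Suppose that $\kappa>0$ and $\mathcal A(\psi,\cdot)=0$. The Wronskian gives $\mathrm{Im}(H_\mu'/H_\mu)>0$, so $\mathrm{Im}\,\mathcal A(\psi,\psi)=0$ forces all boundary Fourier coefficients to vanish. Then $\psi$ vanishes outside $U$, and hence everywhere, because Helmholtz solutions are real-analytic in the connected set $\mathcal D$. Consequently $\mathcal A$ has an analytic inverse near each $\kappa>0$.

The mode $\psi_\alpha$ solves $\mathcal A(\psi_\alpha,\chi)=\oint(\partial_{|s|}\psi^0_\alpha-\Lambda\psi^0_\alpha)\chi^*|\dd s|$. These data decay faster than any exponential in $m$. The sum defining $\K$ therefore converges locally uniformly and is analytic wherever $\mathcal A$ is invertible.

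For completeness, let $g(\mathbf y,\x)$ be the outgoing scalar Green's function in $\mathcal D$ for either boundary condition. Green's identity with $\psi_\alpha$ shows that, for large $|\mathbf y|$,
\begin{equation}
g(\mathbf y,\x)=\frac{\ii\pi}{2}\sum_\alpha H_{m\nu}(\kappa|\mathbf y|)\,Y_\alpha(\phi_{\mathbf y})\,\psi_\alpha(\x),
\end{equation}
where $Y_\alpha$ is the normalised angular factor in Eq.~\eqref{sharp}. Green's identity for $g(\cdot,\x)$ and $g^*(\cdot,\x')$ then gives $\mathrm{Im}\,g(\x,\x')=\frac\pi2\sum_\alpha\psi_\alpha(\x)\psi^*_\alpha(\x')$. The resolvent kernel is continuous up to the positive axis, and zero is not an eigenvalue because constants are not square-integrable. Stone's formula now yields the completeness relation of Section~\ref{sec2}.

No transverse electromagnetic mode has been omitted. A square-integrable transverse field orthogonal to both families is curl-free and divergence-free, with no tangential component on the boundary. After conformal mapping and reflection it becomes a square-integrable harmonic field on the whole plane, which must vanish.

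Finally, by interior elliptic regularity, evaluating a function or its gradient at $\x\in\mathcal D$ is bounded on the domain of the squared Laplacian. In spectral form this reads
\begin{equation}
\label{growth}
\int_0^\infty\frac{\kappa\,\dd\kappa}{(k^2+\kappa^2)^4}\sum_\alpha\big(k^2|\psi_\alpha(\x)|^2+|\nabla\psi_\alpha(\x)|^2\big)<\infty .
\end{equation}

\section{Derivation of the mode estimates}
\label{apB}

We prove Eqs.~\eqref{global} and \eqref{near}. Choose units with $|\kappa|=1$, so that $a=\epsilon$ is small and $b=\epsilon^\nu$.

\textit{Step 1: a common coordinate.} Let $\tau$ be a fixed smooth function equal to $0$ on $[0,3]$ and $1$ on $[4,\infty)$, and put
\begin{equation}
\xi=\zeta+\tau(|\zeta|)\,[s(\zeta)-\zeta].
\end{equation}
By Eq.~\eqref{area} and Cauchy's estimates, $\xi-\zeta$ and its derivatives are $O(b^2)$. For small $b$ this is a diffeomorphism of the plane that commutes with reflection. Equation~\eqref{zetaeq} becomes
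\begin{equation}
\label{xieq}
\nabla_\xi\cdot(M\nabla_\xi\psi)+\kappa^2[q_0(\xi)+V]\psi=0 .
\end{equation}
The matrix $M-\mathbb I$ is supported in $3\le|\xi|\le5$ and is $O(b^2)$ together with its derivatives. The function $V$ is supported in $|\xi|\le5$, and Eq.~\eqref{qdiff} gives
\begin{equation}
\label{V}
|V|\le Cb^2(|\xi|+b)^{2\sigma-2}.
\end{equation}
Since $\sigma>0$, we have $\|V\|_{L^\gamma}\le Cb^2$ for some $\gamma>1$.

Write $\psi^0_\alpha(\xi)$ for the sharp mode at the point $\xi^{1/\nu}$, extended by reflection. It equals $\mathrm{Im}\,\xi^m$ or $\mathrm{Re}\,\xi^m$ times a power series in $|\xi|^{2/\nu}$. Because $2/\nu>2$, its $C^2$ norm on $U=\{|\xi|<6\}$ is at most $t_m=C^{m+1}/(m\nu)!$, and $\sum_mt_m^2<\infty$.

\textit{Step 2: energy estimate.} Let $\mathcal A_0$ be the form \eqref{form} of the sharp wedge on $U$. By Appendix~\ref{apA}, it has a uniformly bounded inverse on some arc $|\arg\kappa|\le\vartheta_0$. In the coordinate $\xi$, the forms $\mathcal A$ and $\mathcal A_0$ have the same boundary term. H\"older's inequality and the embedding of $H^1(U)$ into every $L^r$ with $r<\infty$ give $\|\mathcal A-\mathcal A_0\|\le Cb^2$. Hence $\mathcal A$ is uniformly invertible for $\epsilon\le\epsilon_0$.

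The difference $v_\alpha=\psi_\alpha-\psi^0_\alpha(\xi)$ is outgoing and satisfies $\mathcal A(v_\alpha,\cdot)=-(\mathcal A-\mathcal A_0)(\psi^0_\alpha,\cdot)$. Therefore
\begin{equation}
\label{energy}
\|v_\alpha\|_{H^1(U)}\le Cb^2t_m .
\end{equation}

\textit{Step 3: the corner region.} In $|\xi|<3$,
\begin{equation}
\nabla_\xi^2v_\alpha=-\kappa^2(q\,v_\alpha+V\psi^0_\alpha),
\end{equation}
with $q$ bounded. The right-hand side is $O(b^2t_m)$ in $L^\gamma$, so its logarithmic potential over this disc is uniformly $O(b^2t_m)$. The difference between $v_\alpha$ and that potential is harmonic, and by Eq.~\eqref{energy} it is $O(b^2t_m)$ in $C^1$ on $|\xi|\le2$. The gradient of the potential of $qv_\alpha$ is at most $C\|v_\alpha\|_{L^4}$. On $|\xi|\le2$ we thus have $|v_\alpha|\le Cb^2t_m$ and
\begin{equation}
|\nabla_\xi v_\alpha|\le Cb^2t_m+C\int_{|\xi'|<3}\frac{|V\psi^0_\alpha|(\xi')}{|\xi-\xi'|}\,\dd^2\xi' .
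\end{equation}

For $m\ge1$, $|\psi^0_\alpha|\le t_m|\xi|$, so $|V\psi^0_\alpha|\le Cb^2t_m|\xi|^{2\sigma-1}$. This power lies in $L^r$ for some $r>2$, and the integral is $O(b^2t_m)$ by H\"older's inequality. For $m=0$, the bound \eqref{V} is radially non-increasing. By rearrangement, the integral is at most
\begin{equation}
Cb^2\int_0^3(r+b)^{2\sigma-2}\,\dd r\le C\eta(\epsilon),
\end{equation}
the three cases of $\eta$ corresponding to $\sigma>\frac12$, $\sigma=\frac12$ and $\sigma<\frac12$. Altogether, on $|\xi|\le2$,
\begin{equation}
\label{vbound}
|\nabla_\xi v_\alpha|\le
\begin{cases}Cb^2t_m,&m\ge1,\\ C\eta(\epsilon),&m=0.\end{cases}
\end{equation}
Note that $b^2\le\eta(\epsilon)\le Cb$ for small $\epsilon$.

\textit{Step 4: proof of Eq.~\eqref{near}.} For $\rho\le\ell$ we have $\xi=\zeta$, $|\zeta|\le2\delta$ and $b\le\delta$. The sharp modes with $m=1$ have the same $\zeta$-gradients as $\sqrt{A_\nu}\kappa^\nu\,\mathrm{Im}\,\zeta$ and $\sqrt{A_\nu}\kappa^\nu\,\mathrm{Re}\,\zeta$, up to $O(|\zeta|^{2/\nu})=O(\delta^2)$. The Cauchy--Riemann equations give $\hat z\times\nabla\,\mathrm{Re}\,F=\nabla u$.

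For $m\ne1$, the gradient of $\psi^0_\alpha$ vanishes at $\zeta=0$ and so is $O(\delta t_m)$. The sharp TM modes themselves vanish there and are $O(\delta t_m)$. We add the bounds of Step~3, and convert to physical gradients by multiplying by $|F'|=|\nabla u|$. Restoring units gives Eq.~\eqref{near}.

\textit{Step 5: the outer region.} From now on $\kappa=1$. On $1<|\xi|<6$, $v_\alpha$ solves Eq.~\eqref{xieq} with a source that is pointwise $O(b^2t_m)$ and vanishes for $|\xi|>5$. Interior elliptic estimates \cite{GT} and Eq.~\eqref{energy} show that $v_\alpha=O(b^2t_m)$ in $C^1$ on $2\le|\xi|\le11/2$, and in $C^3$ on the circle $|\xi|=11/2$. Its Fourier coefficients on this circle are therefore $O(b^2t_m(1+|n|)^{-3})$.

Let $\rho_1$ be the physical radius of the circle. Nicholson's formula \cite{Watson} shows that $|H_\mu(\rho)|$ decreases with $\rho$ and increases with $|\mu|$. Together with $H_\mu'=H_{\mu-1}-\mu H_\mu/\rho$, this gives
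\begin{equation}
|H_\mu(\rho)|\le|H_\mu(\rho_1)|,\quad |H'_\mu(\rho)|\le C(1+\mu)|H_\mu(\rho_1)|
\end{equation}
for $\rho\ge\rho_1$ and $\mu=|n|\nu$. Summing the outgoing series, we find that $v_\alpha$ and its physical gradient are $O(b^2t_m)$ for all $\rho\ge\rho_1$.

\textit{Step 6: proof of Eq.~\eqref{global}.} For $|\zeta|\le3$ we have $\psi^0_\alpha(\xi)=\psi^0_\alpha\circ\Phi$, and both inequalities follow from Steps~1, 3 and 5. For $|\zeta|>3$ we must also compare these two families. We use Schl\"afli's integral \cite{Watson},
\begin{multline}
J_\mu(\rho)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{\ii\rho\sin t-\ii\mu t}\,\dd t\\
-\frac{\sin\mu\pi}{\pi}\int_0^\infty e^{-\rho\sinh t-\mu t}\,\dd t ,
\end{multline}
with $\mu=m\nu+j$, integer $|j|\le2$ and $\rho\ge1$. The functions $e^{\ii m\nu t}$ are orthogonal on $[-\Omega,\Omega]\supset[-\pi,\pi]$. By Bessel's inequality, the first term is square-summable in $m$ uniformly in $\rho$. The second term is $O(1/(1+m))$. Thus $\sum_mJ_{m\nu+j}(\rho)^2\le C$.

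The operators $\partial_x\pm\ii\partial_y$ send $J_\mu e^{\ii\mu\phi}$ to $\mp J_{\mu\pm1}e^{\ii(\mu\pm1)\phi}$. It follows that the family $\psi^0_\alpha$ and its first two Cartesian derivatives are uniformly square-summable over $\alpha$ in $\rho\ge1$.

By Eq.~\eqref{area}, the points $\zeta^{1/\nu}=\Phi(\x)$ and $\xi^{1/\nu}$ are joined within that region by a path of length at most $Cb^2|\zeta|^{\sigma-1}\le Cb^2$. Here we use $\sigma\le1$. The Jacobians of both points with respect to $\x$ equal $\mathbb I+O(b^2)$. Hence $\|\psi^0\circ\Phi\|_\x\le C$, and integration along the path gives $\|\psi^0(\xi)-\psi^0\circ\Phi\|_\x\le Cb^2$. Adding the bound of Step~5 and restoring units completes the proof.

\section{Derivation of the Bell-state fidelity}
\label{apC}

Let $f_j=\sin[\pi j/(N+1)]$ for $1\le j\le N$, and $f_j=0$ otherwise. For the state \eqref{W},
\begin{multline}
\label{TW}
(TW)_j=\sqrt{\frac2{N+1}}\,e^{\ii(\theta+p)j}\\
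\times\sum_{n\ge1}\frac{e^{-\ii pn}f_{j-n}+e^{\ii(2\theta+p)n}f_{j+n}}{n^\nu}.
\end{multline}
For real $y\notin2\pi\mathbb Z$, define $\Sigma_n(y)=\sum_{l\ge n}l^{-\nu}e^{\ii yl}$. Dirichlet's test gives $|\Sigma_n(y)|\le n^{-\nu}/|\sin(y/2)|$, and summation by parts gives
\begin{multline}
\sum_{n\ge1}\frac{e^{\ii yn}}{n^\nu}f_{j\pm n}=\Sigma_1(y)f_j\\
+\sum_{n=1}^{N}\Sigma_n(y)\big(f_{j\pm n}-f_{j\pm(n-1)}\big).
\end{multline}
Each difference is at most $\pi/(N+1)$, so the last sum is $O(N^{-\nu}/|\sin(y/2)|)$, uniformly in $j$.

Choose $p_0$ so small that $|\sin(\theta+p/2)|$ is bounded below for $0<p\le p_0$. The term of Eq.~\eqref{TW} with $y=2\theta+p$ is then bounded. For $y=-p$, the expansion of the polylogarithm \cite{DLMF} gives $\Sigma_1(-p)=(-\nu)!\,(\ii p)^{\nu-1}+O(1)$. Summing the squared errors over $j$,
\begin{equation}
\big\|TW-(-\nu)!\,(\ii p)^{\nu-1}W\big\|\le C\big(1+N^{-\nu}/p\big).
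\end{equation}
Now $-\ii e^{-\ii\pi\nu/2}\,\ii^{\nu-1}=-1$. Equations~\eqref{Hchain}, \eqref{Rnorm} and \eqref{J} therefore imply, for every unit vector $\mathbf y\in\mathbb C^2$,
\begin{multline}
\label{residual}
\big\|H(\mathbf y\otimes W)+\mathcal J(\bm\beta\bm\beta^{\mathrm T}\mathbf y)\otimes W\big\|\\
\le C\Gamma_0\big(L_N+N^{-\nu}/p\big).
\end{multline}

The matrix $-\mathcal J\bm\beta\bm\beta^{\mathrm T}$ evolves $\mathbf y(0)=(1,0)^{\mathrm T}$ into
\begin{equation}
\mathbf y(t)=e^{\ii\beta^2\mathcal Jt}\begin{pmatrix}\cos\beta^2\mathcal Jt\\ \pm\ii\sin\beta^2\mathcal Jt\end{pmatrix},
\end{equation}
so $\mathbf y(t_*)\otimes W$ is the required Bell state up to a phase. Since $e^{-\ii Ht}$ is a contraction, Duhamel's formula bounds the distance to the exact solution by $t_*$ times the residual \eqref{residual}. With $\Gamma_0t_*\le Cp^{1-\nu}$ and $p=Q/N$,
\begin{equation}
\|\mathbf c(t_*)-\mathbf y(t_*)\otimes W\|\le C\big[L_N(Q/N)^{1-\nu}+Q^{-\nu}\big].
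\end{equation}
The atomic density matrix is $\ket{\mathbf c}\!\bra{\mathbf c}$ plus a multiple of the ground-state projector, which has no overlap with the Bell state. The fidelity is thus $|\braket{\mathbf y(t_*)\otimes W|\mathbf c(t_*)}|^2$, and it is at least one minus twice the distance above. This proves Eq.~\eqref{main3}.

\end{document}
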